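# Exact sample-path large deviations beyond regular variation, and ruin under large-claim reinsurance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact, rather than logarithmic, sample-path large deviation asymptotics for Lévy processes with lognormal or Weibull jumps, for events that may require any number of big jumps. For every Weibull exponent $\beta<1$, we show that the process can be replaced by its macroscopic jumps plus any Lévy process with bounded jumps and the same first $\lfloor 1/(1-\beta)\rfloor$ cumulants. This number cannot be lowered. The comparison covers all Borel sets of paths in any dimension. For every Lipschitz functional it gives asymptotic equivalence outside a small set of levels, and a geometric condition guarantees equivalence at a prescribed level. As an application, we obtain explicit finite-time ruin asymptotics under LCR and ECOMOR reinsurance.

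## 1. Introduction

We start from a ruin problem in the Cramér–Lundberg model. Claims are i.i.d. copies of a positive random variable $X$ with distribution $F$. They arrive according to a Poisson process of rate $\lambda$, and $S(t)$ is their total up to time $t$. The insurer cedes an amount $R(t)$ and retains premium at rate $p_D$. With initial capital $u$, ruin before time $T$ has probability
$$\psi(u,T)=\mathbb P\Big(\sup_{0\le t\le T}\{S(t)-p_Dt-R(t)\}>u\Big).$$

Under an LCR treaty, $R(t)$ is the sum of the $r\ge1$ largest claims up to time $t$. Under an ECOMOR treaty, it is their total excess over the $(r+1)$st largest claim. In both cases a single claim cannot ruin the insurer. Albrecher, Chen, Vatamidou and Zwart [1] found the exact asymptotics of $\psi(na,n)$ for regularly varying claims; see also [11].

Their proof rests on a theorem of Rhee, Blanchet and Zwart [16], which extends the one-jump result of [14]. Let $Y$ be a centred Lévy process with positive jumps and regularly varying Lévy measure $\nu$, and let $\bar Y_n(t)=Y(nt)/n$. If a set $A$ of paths requires $j$ jumps and satisfies a separation condition, then for an explicit measure $C_j$,
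$$C_j(A^\circ)\le\liminf_{n\to\infty}\frac{\mathbb P(\bar Y_n\in A)}{(n\nu[n,\infty))^j}\le\limsup_{n\to\infty}\frac{\mathbb P(\bar Y_n\in A)}{(n\nu[n,\infty))^j}\le C_j(\bar A).\tag{1}$$

For the other two standard heavy-tailed families, results of this generality describe only $\log\mathbb P(\bar Y_n\in A)$. See Bazhba, Blanchet, Rhee and Zwart [4] for Weibull tails, Su and Rhee [18] for lognormal tails, and [13] for sums of stretched exponential vectors. Such results leave an unknown factor that may exceed every power of $n$. The lognormal rate function, for example, only counts jumps, so it cannot distinguish LCR from ECOMOR.

Exact results are available for sums, maxima and boundary crossings caused by one jump [7, 10, 15, 19]. They reveal the main obstacle: once the Weibull exponent reaches $1/2$, the small jumps contribute a factor involving Cramér's series. To our knowledge, no counterpart of (1) for general sets was known beyond regular variation.

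In this paper we provide one. We keep the jumps larger than $\epsilon n$ and replace the rest of the process by a light-tailed process with the same first $m=\lfloor1/(1-\beta)\rfloor$ cumulants. For lognormal tails, and for Weibull tails with $\beta<1/2$, the replacement is zero, and the answer is a finite sum of finite-dimensional integrals. For $1/2\le\beta<2/3$ it is a Brownian motion. The result is a sample-path, many-jump version of Nagaev's theorem [15].

Splitting off the big jumps and bounding exponential moments of the remainder is classical [4, 10, 15]. The main new step is an invariance principle for the remainder with a *relative* error. We prove it by Lindeberg's replacement method. Smoothing arguments that give absolute errors appear in [2] for paths and in [8] for higher-order moment matching. We smooth with noise attached to dyadic intervals, a device borrowed from the binary-tree mechanism of differential privacy [9, 12].

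Section 2 contains the assumptions and notation. Section 3 states and proves the three main theorems. Section 4 illustrates the ruin formulas.

## 2. Model description and preliminaries

Let $Y$ be a centred Lévy process in $\mathbb R^\ell$ with Lévy measure $\nu$, and write $\bar\nu(x)=\nu(|y|>x)$. The speed is a non-decreasing unbounded function $H:[1,\infty)\to[1,\infty)$.

**Assumption 1.** There are $\beta\in(0,1)$, $\eta>0$ and $q>1/(1-\beta)$ such that $x^{-\beta}H(x)$ is non-increasing and
$$\int_{|y|>1}|y|^qe^{\eta H(|y|)}\,\nu(dy)<\infty .$$

Put $m=\lfloor 1/(1-\beta)\rfloor$. Lowering $q$ if necessary, we assume $m<q\le m+1$. The assumption is only an upper bound on the tail. It covers regularly varying tails of index below $-1$ (with $H\asymp\log x$) and lognormal tails (with $H\asymp\log^2x$), both with $m=1$. It also covers Weibull tails, with $H(x)=x^\beta$.

Fix a *reference process*: a Lévy process $B$, independent of $Y$ and with bounded jumps, such that $B(1)$ and $Y(1)$ have the same mixed moments up to order $m$. For $m=1$ we may take $B=0$, and for $m=2$ a Brownian motion. Such a process always exists. By the Richter–Tchakaloff theorem [3], the restriction of $\nu$ to $\{|y|>1\}$ has the same mixed moments up to order $m$ as some finitely supported measure, which we substitute for it.

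For $\epsilon\in(0,1]$, let $J_n(t)$ be the sum of the jumps of $Y$ up to time $t$ that are longer than $\epsilon n$. The process $Z_n=Y-J_n$ is independent of $J_n$. A bar denotes the scaling $\bar V(t)=V(nt)/n$, $t\in[0,1]$. We compare
$$P_n=\text{law of }\bar Y_n\qquad\text{with}\qquad Q_n=\text{law of }\bar J_n+\bar B_n .$$
Explicitly,
$$Q_n(A)=e^{-n\bar\nu(\epsilon n)}\sum_{k\ge0}\frac{n^k}{k!}\int_{[0,1]^k}\int_{\min_i|y_i|>\epsilon n}\mathbb P\Big(\bar B_n+\sum_{i=1}^k\frac{y_i}{n}\mathbf 1_{[t_i,1]}\in A\Big)\,\nu^{\otimes k}(dy)\,dt.\tag{2}$$
Since $H(\epsilon n)\ge\epsilon^\beta H(n)$, Assumption 1 gives
$$n\bar\nu(\epsilon n)\le Cn^{1-q}e^{-\eta\epsilon^\beta H(n)}.\tag{3}$$
Thus, for events of probability at least $e^{-MH(n)}$, only a bounded number of terms in (2) matter.

The next assumption is needed only to treat a prescribed level of a functional.

**Assumption 2.** Outside a ball, in polar coordinates $y=x\omega$, we have $\nu(dy)=f(x,\omega)\,dx\,\Sigma(d\omega)$ for a finite measure $\Sigma$ on the unit sphere. For all large $x$ and $|x'-x|\le x/2$,
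$$f(x,\omega)\le C\exp\{C|x-x'|H(x)/x\}\,f(x',\omega).$$

### 2.1 Large deviations in reinsurance

In the ruin problem, take $Y(t)=S(t)-\lambda t\,\mathbb EX$ and $c=p_D-\lambda\mathbb EX$. Let $\mathfrak J^i_\xi(t)$ be the sum of the $i$ largest positive jumps of a path $\xi$ up to time $t$. Put $\mathfrak R_\xi=\mathfrak J^r_\xi$ for LCR and $\mathfrak R_\xi=(r+1)\mathfrak J^r_\xi-r\mathfrak J^{r+1}_\xi$ for ECOMOR. Then
$$\psi(na,n)=\mathbb P(\phi_r(\bar Y_n)>a),\qquad \phi_r(\xi)=\sup_{t\in[0,1]}\{\xi(t)-ct-\mathfrak R_\xi(t)\}.$$
The functional $\phi_r$ is Lipschitz in the $J_1$ metric [1, Lemma 3.3].

**Assumption 3.** For large $x$, the distribution $F$ has a positive, continuously differentiable hazard rate $h$ such that $xh(x)\to\infty$ and $xh'(x)/h(x)\to\beta-1$, where $\beta\in[0,1)$.

This includes the lognormal ($\beta=0$) and Weibull distributions. Take $H=-\log\bar F$ for large arguments, where $\bar F=1-F$. The function $h$ is regularly varying with index $\beta-1$. By Karamata's theorem [6], $H$ is regularly varying with index $\beta$ and $xh(x)/H(x)\to\beta$. Also $H(x)/\log x\to\infty$. Hence Assumption 2 holds. Assumption 1 holds with a slightly larger number in place of $\beta$, which leaves $m$ unchanged.

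### 2.2 Preliminaries on the Skorokhod topology and notation

Let $\mathbb D$ be the space of càdlàg paths $[0,1]\to\mathbb R^\ell$ with the $J_1$ metric $d$. If $\|\cdot\|$ is the supremum norm, then $d(\xi,\zeta)\le\|\xi-\zeta\|$. For $A\subset\mathbb D$, write
$$A^\delta=\{\xi:d(\xi,A)\le\delta\},\qquad A^{-\delta}=\{\xi:d(\xi,A^c)>\delta\}.$$

We call $a$ a *regular level* of $\phi:\mathbb D\to\mathbb R$ if there is $\rho>0$ such that, for every $k\in\mathbb N$, some $\kappa\in(0,1]$ has the following property. Suppose that
$$\xi=z+\sum_{i=1}^lx_i\omega_i\mathbf 1_{[t_i,1]},\qquad \|z\|\le\rho,\qquad|\phi(\xi)-a|\le\rho,$$
with $0\le l\le k$, $x_i\ge1/k$, $\omega_i\in\operatorname{supp}\Sigma$ and distinct $t_i\in(0,1)$. Then, for each $s\in(0,\kappa]$, one can increase $\phi(\xi)$ by at least $\kappa s$ by changing each $x_i$ by at most $s$. Informally, $a$ is not a critical value of $\phi$ as a function of the jump sizes.

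We use three standard facts about a Lévy process with bounded jumps. Its supremum norm on $[0,1]$ has all exponential moments [17, §25]. If it is real-valued with negative mean, its overall supremum has some finite exponential moment. If it is centred, it satisfies Bernstein's inequality
$$\mathbb P\Big(\sup_{t\le n}|B(t)|>y\Big)\le Ce^{-y^2/(Cn)},\qquad 0\le y\le n.\tag{4}$$
The last two facts follow from Doob's inequality for exponential martingales. Constants $C$ never depend on $n$.

## 3. Main results

Fix $\gamma$ with $0<(q+1)\gamma<q(1-\beta)-1$, and put $\delta_n=n^{-\gamma}/H(n)$. Moving an event by a distance $1/H(n)$ typically changes its probability by a constant factor, and $\delta_n$ is polynomially smaller than this distance.

**Theorem 3.1.** *Let Assumption 1 hold, let $K\ge1$, and let $\epsilon\le(\eta/K)^{1/(1-\beta)}$. For all large $n$, simultaneously for all Borel sets $A\subset\mathbb D$,*
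$$Q_n(A^{-\delta_n})-n^{-\gamma}\mathcal E_n(A)\le P_n(A)\le Q_n(A^{\delta_n})+n^{-\gamma}\mathcal E_n(A),\tag{5}$$
*where $\mathcal E_n(A)=\int e^{-KH(n)d(\xi,A)}Q_n(d\xi)$. The same holds with $P_n$ and $Q_n$ interchanged. Moreover, uniformly over $K$-Lipschitz functionals $\phi$ that are bounded above,*
$$\int e^{H(n)\phi}\,dP_n=\big(1+O(n^{-\gamma})\big)\int e^{H(n)\phi}\,dQ_n.\tag{6}$$

The sets $A^{\mp\delta_n}$ play the roles of the interior and closure in (1), and (6) is an exact form of Varadhan's lemma. The next theorem shows that the bounds in (5) meet.

**Theorem 3.2.** *Let Assumption 1 hold and let $\phi:\mathbb D\to\mathbb R$ be Lipschitz. Suppose that $P_n(\phi>a_0)\ge e^{-MH(n)}$ for some $a_0$, some $M$ and all large $n$.*

*(i) For every $\sigma>0$ and all sufficiently small $\epsilon$, there are sets $N_n\subset\mathbb R$ of Lebesgue measure at most $\sigma$ such that*
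$$\mathbb P(\phi(\bar Y_n)>a)=\big(1+O(n^{-\gamma})\big)\,Q_n(\phi>a),$$
*uniformly in $a\in(-\infty,a_0]\setminus N_n$.*

*(ii) If Assumption 2 holds and $a\le a_0$ is a regular level, then for all sufficiently small $\epsilon$,*
$$\mathbb P(\phi(\bar Y_n)>a)\sim Q_n(\phi>a).$$

For $m=1$ and $B=0$, the probability inside (2) is an indicator, so the answer is a finite sum of finite-dimensional integrals. For $m\ge2$, the effect of $B$ depends on the event and remains to be evaluated. We carry this out for the ruin problem.

For $k\ge r+1$, define
$$j_k=k-r,\quad \mathcal C_k=\binom{k-1}{r}\Big(\frac{j_k}{r}\Big)^{j_k-1}\quad\text{(LCR)},\qquad\qquad j_k=k,\quad\mathcal C_k=1\quad\text{(ECOMOR)}.$$
Let $\mathcal K$ be the set of minimisers of $k\,j_k^{-\beta}$ over $k\ge r+1$. For ECOMOR, or for $\beta=0$, it equals $\{r+1\}$. Otherwise it has one or two elements. Finally, let
$$\Lambda(\vartheta)=\lambda\sum_{i=2}^m\frac{\mathbb EX^i}{i!}\,\vartheta^i,$$
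which vanishes when $\beta<1/2$.

**Theorem 3.3.** *Let Assumption 3 hold, with $a>0$ and $a+c>0$. If $c>0$, then*
$$\psi(na,n)\sim\sum_{k\in\mathcal K}\mathcal C_k\left(\frac{\lambda\, j_k\,\bar F(na/j_k)}{c\,k\,h(na/j_k)}\right)^k.\tag{7}$$
*If $c<0$, then*
$$\psi(na,n)\sim\sum_{k\in\mathcal K}\mathcal C_k\frac{\big(\lambda n\bar F(x_k)\big)^k}{k!}\exp\{n\Lambda(\vartheta_k)-n\vartheta_k\Lambda'(\vartheta_k)\},\tag{8}$$
*where $(x_k,\vartheta_k)$ is the solution with $\vartheta_k\to0$ of*
$$j_kx_k=n(a+c)-n\Lambda'(\vartheta_k),\qquad j_k\vartheta_k=k\,h(x_k).\tag{9}$$

Lemma 3.13 below gives a formula that also covers $c=0$. We prove the three theorems in turn, splitting each proof into steps.

### 3.1 Proof of Theorem 3.1

The big jumps are common to both models, so it suffices to compare $Z_n$ with $B$. We work with unscaled paths on $[0,n]$ and set
$$\theta=\frac{KH(n)}n,\qquad b=\frac{n\delta_n}5,\qquad L=\lfloor\log_2n\rfloor+2,\qquad\Theta=\frac{L^2}b,\qquad\pi_n=n\Theta^q .$$
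Since $H(n)=O(n^\beta)$, the choice of $\gamma$ gives
$$\theta\to0,\qquad\theta b=O(n^{-\gamma}),\qquad\pi_n=o(n^{-\gamma}).$$

Let $D\ge0$ be a measurable function of the path with $|D(\xi)-D(\zeta)|\le\|\xi-\zeta\|$, and put $G=e^{-\theta D}$. Then
$$G(\xi+\zeta)\le e^{\theta\|\zeta\|}G(\xi).\tag{10}$$
All estimates below are uniform in $D$. Let $V$ be one of $Z_n$ and $B$, and let $V'$ be the other. For $1\le i\le n$, put $e_i=\mathbf 1_{[i,n]}$ and
$$\Delta_i=V(i)-V(i-1),\qquad O_i=\sup_{i-1\le t\le i}|V(t)-V(i-1)|.$$
Define $O^*=\max_iO_i$ and $\hat V=\sum_i\Delta_ie_i$, so that $\|V-\hat V\|\le O^*$. Primes denote the same objects for $V'$.

**Lemma 3.4 (Moments).** *We have $\mathbb E[(1+O_1)^qe^{\theta O_1}]\le C$. The mixed moments of order $j\le m$ of $\Delta_1$ and $\Delta_1'$ differ by $O(n^{j-q})$.*

*Proof.* The first bound is standard for $B$. For $Z_n$, note that if $1\le x\le\epsilon n$, then $H(n)\le(n/x)^\beta H(x)$. Therefore
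$$\theta x\le K\epsilon^{1-\beta}H(x)\le\eta H(x).$$
The function $w(x)=(1+x)^qe^{\theta x}$ is increasing and satisfies $w(x+y)\le w(x)w(y)$. Separate from $Z_n$ its jumps longer than one. The rest has bounded jumps and does not depend on $n$. The exponential formula for Poisson processes then gives
$$\mathbb Ew(O_1)\le C\exp\int_{1<|y|\le\epsilon n}w(|y|)\,\nu(dy),$$
which is bounded by Assumption 1.

The cumulants of order $j\le m$ of $Z_n(1)$ and $Y(1)$ differ by at most $\int_{|y|>\epsilon n}|y|^j\nu(dy)=O(n^{j-q})$. Moments of order $j$ are polynomials in the cumulants of orders up to $j$, which proves the second claim. ∎

Next, we pass to integer times.

**Lemma 3.5 (Discretisation).** *For both $U=V$ and $U=\hat V$,*
$$\mathbb E[G(U);O^*>b]\le C\pi_n\,\mathbb EG(U).$$
*Consequently, $\mathbb EG(V)=(1+O(n^{-\gamma}))\,\mathbb EG(\hat V)$.*

*Proof.* Let $U^{(i)}$ be $U$ with its increments on $(i-1,i]$ removed. This path is independent of $O_i$, and $\|U-U^{(i)}\|\le O_i$. By (10) and Lemma 3.4,
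$$\mathbb E[G(U);O_i>b]\le\mathbb EG(U^{(i)})\,\mathbb E[e^{\theta O_i};O_i>b]\le Cb^{-q}\,\mathbb EG(U^{(i)}).$$
Likewise, $\mathbb EG(U)\ge\mathbb EG(U^{(i)})\,\mathbb Ee^{-\theta O_i}\ge\mathbb EG(U^{(i)})/C$. Sum over $i$ and use $nb^{-q}\le\pi_n$. The last claim follows because $G(V)/G(\hat V)\in[e^{-\theta b},e^{\theta b}]$ on $\{O^*\le b\}$. ∎

To exchange increments, we need smoothness in all the directions $e_i$ at once, produced by a perturbation of small supremum norm. Dyadic noise achieves this at a logarithmic cost.

**Lemma 3.6 (Dyadic smoothing).** *There is a random path $W$ with $\|W\|\le b$ that has the following property. For every measurable $g$ with $0\le g\le2G$, every path $\xi$ and every $i$, the function*
$$\varphi(x)=\mathbb Eg(\xi+xe_i+W),\qquad x\in\mathbb R^\ell,$$
*is smooth. Its partial derivatives of order $j\le m+1$ are bounded by $C\Theta^je^{\theta|x|}G(\xi)$.*

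*Proof.* Let $\mathcal I$ consist of the intervals $[l2^p,(l+1)2^p)\subset[0,2^{L-1})$, with integers $l\ge0$ and $0\le p<L$. Each point of $[0,n]$ lies in $L$ of them. By binary expansion, $[i,2^{L-1})$ is the disjoint union of a family $\mathcal I_i\subset\mathcal I$ with at most $L$ members.

Take independent vectors $U_I$ with a fixed smooth density $\chi$ supported in the unit ball. Put $s=b/L$ and $W=s\sum_{I\in\mathcal I}U_I\mathbf 1_I$ on $[0,n]$. Then $\|W\|\le b$. Adding $xe_i$ amounts to shifting the $U_I$ with $I\in\mathcal I_i$ by $x/s$. Hence
$$\varphi(x)=\int g\Big(\xi+s\sum_Iu_I\mathbf 1_I\Big)\prod_{I\in\mathcal I_i}\chi(u_I-x/s)\prod_{I\notin\mathcal I_i}\chi(u_I)\,du .$$
A derivative of order $j$ of the product of densities is a sum of at most $L^j$ terms. In each term at most $j$ factors are differentiated, so its $L^1$ norm is at most $Cs^{-j}$. On its support, (10) bounds $g$ by $2e^{\theta(|x|+b)}G(\xi)$. Since $L/s=\Theta$, the claim follows. ∎

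From now on, $W$ is independent of $V$ and $V'$.

**Lemma 3.7 (Replacement).** *We have $\mathbb EG(\hat V)=(1+O(n^{-\gamma}))\,\mathbb EG(\hat V')$. For every measurable $g$ with $0\le g\le2G$,*
$$\big|\mathbb Eg(\hat V+W)-\mathbb Eg(\hat V'+W)\big|\le C\pi_n\,\mathbb EG(\hat V').$$

*Proof.* Let $P$ be the Taylor polynomial of degree $m$ at zero of the function $\varphi$ in Lemma 3.6. Taylor's formula at orders $m$ and $m+1$ gives
$$|\varphi(x)-P(x)|\le Ce^{\theta|x|}G(\xi)\min\{(\Theta|x|)^m,(\Theta|x|)^{m+1}\}\le Ce^{\theta|x|}(\Theta|x|)^qG(\xi).$$
By Lemma 3.4 and the inequality $n\Theta\ge1$,
$$|\mathbb E\varphi(\Delta_i)-\mathbb E\varphi(\Delta_i')|\le CG(\xi)\Big(\Theta^q+\sum_{j=1}^m\Theta^jn^{j-q}\Big)\le C\Theta^qG(\xi).\tag{11}$$

Put $T_i=\sum_{l\le i}\Delta_le_l+\sum_{l>i}\Delta_l'e_l$, so that $T_0=\hat V'$ and $T_n=\hat V$. Apply (11) conditionally on $\xi=T_i-\Delta_ie_i$. As in Lemma 3.5, $\mathbb EG(T_i-\Delta_ie_i)\le C\,\mathbb EG(T_i)$. Summing, we obtain for every $i$
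$$|\mathbb Eg(T_i+W)-\mathbb Eg(T_0+W)|\le C\pi_n\mu,\qquad\text{where }\mu=\max_l\mathbb EG(T_l)\le1.\tag{12}$$
First take $g=G$. Adding $W$ changes $G$ by a factor $1+O(n^{-\gamma})$. Hence (12) gives $\mu\le2\,\mathbb EG(T_0)$ for large $n$, and then the first claim. Inserting this bound on $\mu$ into (12) gives the second. ∎

We can now complete the proof. Lemmas 3.5 and 3.7 give
$$\mathbb EG(V)=\big(1+O(n^{-\gamma})\big)\,\mathbb EG(V').\tag{13}$$
Take $g=\mathbf 1\{D\le2b\}$, which is at most $2G$ for large $n$. We have
$$\mathbf 1\{D(V)=0\}\le g(\hat V+W)+G(V)\mathbf 1\{O^*>b\},$$
$$g(\hat V'+W)\le\mathbf 1\{D(V')\le4b\}+2G(\hat V')\mathbf 1\{O'^*>b\}.$$
Taking expectations and using the same two lemmas, we find
$$\mathbb P(D(V)=0)\le\mathbb P(D(V')\le4b)+C\pi_n\,\mathbb EG(V').\tag{14}$$

Condition on $J_n$ and choose $D(z)=n\,d(\bar J_n+\bar z,A)$, where $A$ is non-empty. Averaging (14) with $V=Z_n$ gives the upper bound in (5).

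For the lower bound we may assume $A^{-\delta_n}\neq\emptyset$. Apply (14) with $V=B$ to this set. Every path within distance $4\delta_n/5$ of $A^{-\delta_n}$ belongs to $A$, and $d(\cdot,A^{-\delta_n})\ge d(\cdot,A)$. By (13), the error is therefore at most $C\pi_n\mathcal E_n(A)$, as required.

The argument is symmetric in $Z_n$ and $B$. Finally, (6) follows by averaging (13) with $D(z)=n\{\sup\phi-\phi(\bar J_n+\bar z)\}/K$. ∎

### 3.2 Proof of Theorem 3.2

We may assume that $\phi$ is 1-Lipschitz. Write $p_n(a)=P_n(\phi>a)$. Theorem 3.1 for $A=\{\phi>a\}$, with the two measures interchanged, gives
$$|Q_n(\phi>a)-p_n(a)|\le P_n(|\phi-a|\le\delta_n)+n^{-\gamma}\int_0^\infty KH(n)e^{-KH(n)y}p_n(a-y)\,dy.\tag{15}$$
Suppose that, with a constant $K_0\ge1$,
$$p_n(a-y)\le Ce^{K_0H(n)y}p_n(a)\qquad\text{for all }y>0.\tag{16}$$
Since $p_n$ does not involve $\epsilon$, we may take $K=2K_0$ and then any $\epsilon$ allowed in Theorem 3.1. The last term in (15) is then $O(n^{-\gamma})p_n(a)$. It remains to prove (16) and to bound $P_n(|\phi-a|\le\delta_n)$.

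For part (i), let $\mu_n$ be the Stieltjes measure of the non-decreasing function $-\log p_n$, restricted to $(-\infty,a_0]$. Its mass is at most $MH(n)$. By the Hardy–Littlewood maximal inequality, outside a set of levels $a$ of measure at most $6M/K_0$,
$$\mu_n[a-y,a+y]\le K_0H(n)y\qquad\text{for all }y>0 .$$
Choose $K_0\ge12M/\sigma$, and let $N_n$ be the union of this set with $(a_0-\delta_n,a_0]$. For $a\le a_0$ outside $N_n$, the bound (16) holds with $C=1$, and
$$P_n(|\phi-a|\le\delta_n)\le\big(e^{K_0n^{-\gamma}}-e^{-K_0n^{-\gamma}}\big)p_n(a).$$
This proves (i). Part (ii) uses the following estimate.

**Lemma 3.8 (Moving paths across a regular level).** *Under the hypotheses of (ii), there are constants $C,K_0,y_0>0$ and $\Gamma>1$ such that, for all large $n$ and $0<y\le y_0$,*
$$P_n(|\phi-a|\le y)\le Ce^{K_0H(n)y}P_n(y\le\phi-a\le\Gamma y)+e^{-(M+1)H(n)}.\tag{17}$$

*Proof.* Let $\rho$ be as in the definition of a regular level. Use (13) with $K=\max\{1,2(M+2)/\rho\}$, an admissible threshold $\epsilon_1$, and $D(z)=(\rho n-\|z\|)_+$. Together with (4), this yields
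$$\mathbb P(\|\bar Z_n\|>\rho)\le2e^{-KH(n)\rho/2}+2\,\mathbb P(\|\bar B_n\|>\rho/2)\le4e^{-(M+2)H(n)},$$
where $Z_n$ is defined with threshold $\epsilon_1$. Let $\mathcal G$ be the event that $\|\bar Z_n\|\le\rho$ and that $\bar Y_n$ has at most $k$ jumps longer than $\epsilon_1/2$. By (3), we can fix $k\ge1/\epsilon_1$ such that $\mathbb P(\mathcal G^c)\le e^{-(M+1)H(n)}$. Let $\kappa$ correspond to $k$.

For $s\le s_0=\min\{\kappa,\epsilon_1/4\}$, construct $\bar Y_n^s$ from $\bar Y_n$ as follows. To the length of each jump longer than $\epsilon_1$, add an independent uniform variable on $[-2s,2s]$. We claim that, for all Borel sets $E$,
$$\mathbb P(\mathcal G,\ \bar Y_n^s\in E)\le Ce^{CsH(n)}P_n(E).\tag{18}$$
Condition on everything in $\bar Y_n$ except the lengths of its jumps longer than $\epsilon_1/2$. On $\mathcal G$ there are at most $k$ of these. They are independent, with densities proportional to $f(nx,\omega_i)$ on $(\epsilon_1/2,\infty)$.

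Fix which of them exceed $\epsilon_1$; there are at most $2^k$ choices. On this event the perturbed lengths remain in $(\epsilon_1/2,\infty)$. Their joint density at a point is an average of the original density, restricted to the event, over points within distance $2s$ in the perturbed coordinates. For $x\ge\epsilon_1n$ we have $H(x)/x\le H(n)/(\epsilon_1n)$. By Assumption 2, the average is therefore at most $Ce^{CsH(n)}$ times the original density at that point. This proves (18).

On $\mathcal G\cap\{|\phi(\bar Y_n)-a|\le\rho\}$, some perturbation of the lengths by at most $s$ increases $\phi$ by at least $\kappa s$. Every perturbation within $\kappa s/(2k)$ of it, in each coordinate, increases $\phi$ by at least $\kappa s/2$. Hence, with conditional probability at least $(\kappa/4k)^k$,
$$\kappa s/2\le\phi(\bar Y_n^s)-\phi(\bar Y_n)\le2ks .$$
Take $s=4y/\kappa$, $y_0=\min\{\rho,\kappa s_0/4\}$ and $\Gamma=1+8k/\kappa$. A path with $|\phi-a|\le y$ is then moved into $E=\{y\le\phi-a\le\Gamma y\}$ with probability bounded below. Now (18) gives (17). ∎

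Since $p_n(a)\ge e^{-MH(n)}$, the bound (17) implies (16) for $y\le y_0$. Increasing $K_0$ to at least $M/y_0$ makes (16) trivial for $y>y_0$.

Next, apply (17) to all $y=(2\Gamma)^i\delta_n$ in $[\delta_n,1/H(n)]$. The number of these values is of order $\log n$. The corresponding sets $\{y\le\phi-a\le\Gamma y\}$ are disjoint subsets of $\{\phi>a\}$. Averaging over them gives
$$P_n(|\phi-a|\le\delta_n)\le\frac{C\,p_n(a)}{\log n}+e^{-(M+1)H(n)}=o(p_n(a)).$$
With (15), this proves (ii). ∎

**Remark 3.9.** Estimate (14) was applied conditionally on $J_n$. Thus (15) remains valid when both events on its left side are intersected with any event determined by $J_n$. In Theorem 3.2, the conditional laws of the big jumps given $\{\phi>a\}$ in the two models are therefore at total variation distance $o(1)$.

**Remark 3.10.** Some levels must be excluded. Take lognormal claims, $B=0$ and
$$\phi(\xi)=\min\{\mathfrak J^1_\xi(1)-1,\ \xi(1)-\mathfrak J^1_\xi(1)\}.$$
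By the central limit theorem, $P_n(\phi>0)\sim\frac12n\bar\nu(n)$. Under $Q_n$ the event requires a second big jump and is much less likely.

### 3.3 Proof of Theorem 3.3

Put $c_-=\max\{-c,0\}$ and $v_0=a-c_->0$. We first check the hypotheses of Theorem 3.2(ii).

Ruin occurs if $r+1$ claims exceed $n(a+|p_D|)$. Hence $\psi(na,n)\ge e^{-MH(n)}$ for some $M$.

To see that $a$ is regular, let $\xi=z+\sum_ix_i\mathbf 1_{[t_i,1]}$ with $\|z\|\le\rho$ and $\phi_r(\xi)\ge a-\rho$. Until $r+1$ of the times $t_i$ have passed, $\xi(t)-ct-\mathfrak R_\xi(t)\le c_-+C\rho$. For small $\rho$, the supremum therefore comes from times by which $l\ge r+1$ of them have passed. Adding $s$ to every $x_i$ raises $\xi(t)$ by $ls$ and $\mathfrak J^r_\xi(t)$ by at most $rs$. It does not lower the $(r+1)$st largest jump. Under either treaty, $\phi_r$ thus increases by at least $s$.

Consequently, $\psi(na,n)\sim Q_n(\phi_r>a)$ for all small $\epsilon$. We fix such an $\epsilon$ that is also below $v_0/(2j_k)$ for all $k\in\mathcal K$.

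For claims $x_1\ge\dots\ge x_k>0$, with $x_{k+1}=0$, the insurer retains
$$\operatorname{ret}(x)=\sum_{l=r+1}^kj_l\,(x_l-x_{l+1}).$$
We extend this function symmetrically to unordered vectors. The following concave minimisation identifies the dominant claims; a problem of the same kind arises for many-server queues in [5].

**Lemma 3.11 (The cheapest claims).** *If $\beta>0$ and $v=\operatorname{ret}(x)>0$, then $\sum_ix_i^\beta\ge v^\beta\min_ll\,j_l^{-\beta}$. Equality holds only if $k\in\mathcal K$ and all $x_i$ are equal.*

*Proof.* The ordered vector $x$ dominates $\sum_{l>r}(x_l-x_{l+1})\mathbf 1_{\{1,\dots,l\}}$. The latter is a convex combination of the vectors $(v/j_l)\mathbf 1_{\{1,\dots,l\}}$, with weights $j_l(x_l-x_{l+1})/v$. The function $\sum_ix_i^\beta$ is strictly increasing and strictly concave. ∎

For $k=r+1$, we have $F^{\otimes k}(\operatorname{ret}>v)=\bar F(v/j_k)^k$ exactly. For larger $k$, we localise to the window
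$$\mathcal W_k=\{x:\ |x_i-nv_0/j_k|<\sigma n\text{ for all }i\}.$$

**Lemma 3.12 (Calculation of the pre-constant).** *Consider LCR with $k>r+1$. If $\sigma$ is small and $\rho<\sigma/4$, then, uniformly in $|v-nv_0|\le2\rho n$,*
$$F^{\otimes k}(\operatorname{ret}>v,\ \mathcal W_k)\sim\mathcal C_k\bar F(v/j_k)^k .$$

*Proof.* Write $j=j_k$ and substitute $x_i=v/j+y_i/h(v/j)$. The window expands to $\mathbb R^k$. The density of $y$, divided by $\bar F(v/j)^k$, tends to $e^{-\sum y_i}$. On the window, this ratio is at most $C\exp\{-\sum y_i+C\sigma\sum|y_i|\}$ for large $n$.

Order the $y_i$ decreasingly. Put $z_l=y_l-y_{l+1}$ for $l<k$, and $s=y_{r+1}+\dots+y_k$. The event $\{\operatorname{ret}>v\}$ becomes $\{s>0\}$. The map $y\mapsto(z,s)$ has Jacobian $j$, and
$$\sum_iy_i=\frac kj\,s+\sum_{l\le r}l\,z_l+\sum_{r<l<k}\frac{r(k-l)}j\,z_l .$$
All coefficients are positive, so $\sum y_i\ge\sum|y_i|/C$ on the event. For small $\sigma$, dominated convergence gives the limit
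$$\frac{k!}{j}\cdot\frac jk\cdot\frac1{r!}\prod_{l=r+1}^{k-1}\frac j{r(k-l)}=\mathcal C_k.\qquad∎$$

Put $\mathcal M_t=\sup_{t\le s\le n}\{B(s)-cs\}$ and $\Psi_k(v)=\bar F(v/j_k)^k$.

**Lemma 3.13 (Reduction to the reference process).** *For every $c>-a$,*
$$\psi(na,n)\sim\sum_{k\in\mathcal K}\mathcal C_k\lambda^k\int_0^n\frac{t^{k-1}}{(k-1)!}\,\mathbb E\Psi_k(na-\mathcal M_t)\,dt.\tag{19}$$

*Proof.* Let $I^*=\min_kk(v_0/j_k)^\beta$. Restricting the integral to $t\le1$ shows that the right side is at least $e^{-(I^*+o(1))H(n)}$. We may therefore discard terms that are $O(e^{-I'H(n)})$ for some $I'>I^*$. By (4), we may work on $\mathcal B=\{\|\bar B_n\|\le\rho\}$, for any small $\rho>0$.

The jumps of $B$ change the reinsured amount by $O(1)$. Since $h\to0$, replacing $na$ by $u=na+O(1)$ does not affect the asymptotics of the right side. It thus suffices to find the probability that, at some time $s\le n$, the retained part of the big claims plus $B(s)-cs$ exceeds $u$. On $\mathcal B$, this requires a retained amount of at least $n(v_0-2\rho)$.

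Recall that $\log n=o(H(n))$. If $\beta=0$, having $r+2$ or more big claims has probability $e^{-(r+2+o(1))H(n)}$ and can be discarded. If $\beta>0$, then (3) bounds the number $k$ of big claims that we need to consider. For closed $E\subset[\epsilon,\infty)^k$, covering $E$ by finitely many orthants gives
$$F^{\otimes k}(nE)\le\exp\Big\{-\Big(\inf_{x\in E}\sum_ix_i^\beta+o(1)\Big)H(n)\Big\}.\tag{20}$$
Fix $\sigma$ small and then $\rho$ small. By Lemma 3.11 and compactness, we need only keep $k\in\mathcal K$. If $k>r+1$, we need only keep claims in $\mathcal W_k$.

In the remaining configurations, the first $k-1$ big claims leave a retained amount below $n(v_0-2\rho)$. If the last one arrives at time $t$, ruin is therefore equivalent to $\operatorname{ret}>u-\mathcal M_t$. Integrating over the earlier arrival times in (2) produces the factor $\lambda^kt^{k-1}/(k-1)!$.

It remains to integrate over the claim sizes. For $k=r+1$, this gives $\Psi_k(u-\mathcal M_t)$ exactly. For $k>r+1$, Lemma 3.12 applies when $u-\mathcal M_t\le n(v_0+2\rho)$. Larger values can be discarded on both sides, by (20) and Lemma 3.11. ∎

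We finish by evaluating each integral in (19), again on $\mathcal B$. Write $j=j_k$ and $\Psi=\Psi_k$.

*The case $c>0$.* Let $\vartheta=(k/j)h(na/j)$, so that $\vartheta\to0$ and $n\vartheta\to\infty$. On $\mathcal B$,
$$\Psi(na-\mathcal M_t)=\Psi(na)\,e^{\vartheta'\mathcal M_t},$$
where $\vartheta'/\vartheta$ lies between two positive constants and tends to one when $\mathcal M_t=o(n)$.

The variable $\mathcal M_t-(B(t)-ct)$ is independent of $B(t)$, and it is stochastically bounded by the overall supremum of $B(s)-cs$. Hence $\vartheta\mathcal M_{s/\vartheta}\to-cs$ in probability for each $s>0$. Also $\mathbb Ee^{\tau\mathcal M_t}\le Ce^{-c\tau t/2}$ for all small $\tau>0$. This bound provides both uniform integrability and an integrable majorant after the substitution $t=s/\vartheta$. The integral in (19) is thus asymptotic to
$$\Psi(na)\,\vartheta^{-k}\int_0^\infty\frac{s^{k-1}}{(k-1)!}\,e^{-cs}\,ds=\frac{\Psi(na)}{(c\vartheta)^k},$$
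which proves (7).

*The case $c<0$.* Eliminating $x_k$ from (9) leaves a fixed-point equation for $\vartheta_k$. On a small fixed interval $[0,\vartheta_0]$, its right side and the derivative of that side are $O(h(n))$. For large $n$ it therefore has a unique solution $\vartheta=\vartheta_k$ in this interval. We have $\vartheta\asymp h(n)$, so $n\vartheta^{m+1}\to0$.

Put $w=B(n)-n\Lambda'(\vartheta)$ and $\Xi_t=\mathcal M_t-B(n)+cn\ge0$. Then $na-\mathcal M_t=jx_k-w-\Xi_t$. Since $|h'(x)|\le Ch(x)/x$, on $\mathcal B$ we have
$$\Psi(na-\mathcal M_t)=\bar F(x_k)^k\exp\big\{\vartheta w+O(\vartheta w^2/n+\vartheta\,\Xi_t)\big\}.$$
Let $\Lambda_B(\vartheta)=\log\mathbb Ee^{\vartheta B(1)}$, and change measure with density $e^{\vartheta B(n)-n\Lambda_B(\vartheta)}$. This gives
$$\mathbb E[\Psi(na-\mathcal M_t);\mathcal B]=\bar F(x_k)^ke^{n\Lambda_B(\vartheta)-n\vartheta\Lambda'(\vartheta)}\,\mathbb E_\vartheta\big[e^{O(\vartheta w^2/n+\vartheta\Xi_t)};\mathcal B\big].$$
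The matching cumulants imply $n\Lambda_B(\vartheta)=n\Lambda(\vartheta)+o(1)$ and $\mathbb E_\vartheta w=O(n\vartheta^m)$. In particular, $\vartheta(\mathbb E_\vartheta w)^2/n\to0$.

Under $\mathbb P_\vartheta$, the process $B$ has bounded jumps, a bounded variance and a mean tending to zero. Thus $\mathbb P_\vartheta(\mathcal B)\to1$, and (4) applies uniformly to $w-\mathbb E_\vartheta w$. Moreover,
$$\Xi_t\le\sup_{s\le n}\{B(n-s)-B(n)-|c|s\},$$
which by time reversal has a uniformly bounded exponential moment. Since $\vartheta\to0$, the expectation under $\mathbb P_\vartheta$ above tends to one, uniformly in $t$. Integrating over $t$ proves (8). ∎

**Remark 3.14.** The number $m$ of matched cumulants cannot be lowered. Let $\bar F(x)=e^{-x^\beta}$ with $\beta\ge1/2$, and let $c<0$. The evaluation of $Q_n$ above remains valid if the $m$th cumulant of $B$ is changed, provided that $\Lambda$ is changed accordingly. Equations (9) say that
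$$n\Lambda(\vartheta)-\vartheta z-kH\big((n(a+c)-z)/j_k\big)$$
is stationary in $(\vartheta,z)$, and the stationary value is the exponent in (8). Its derivative with respect to the $m$th cumulant is therefore $n\vartheta_k^m/m!\asymp n^{1-m(1-\beta)}$. This does not tend to zero, so a wrong $m$th cumulant gives wrong asymptotics.

## 4. Numerical illustration

For regularly varying claims, ruin is caused by $r+1$ big claims under both treaties [1]. Theorem 3.3 shows that this remains true for lognormal claims, and for ECOMOR with any $\beta<1$. Under LCR with Weibull claims, the number of big claims increases from $k$ to $k+1$ as $\beta$ crosses
$$\frac{\log(1+1/k)}{\log(1+1/(k-r))}.$$
The first three of these values are as follows.

| $r$ | $r+1\to r+2$ | $r+2\to r+3$ | $r+3\to r+4$ |
|---|---|---|---|
| 1 | 0.585 | 0.710 | 0.776 |
| 2 | 0.415 | 0.550 | 0.634 |
| 3 | 0.322 | 0.450 | 0.536 |

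The case $c<0$ arises when the price of reinsurance exceeds the safety loading, as it does for five of the six treaties priced in [1, Table 1]. As an example, take $\bar F(x)=e^{-\sqrt x}$, $r=2$ and $c<0$, and write $v=a+c$. Here $m=2$ and $\mathbb EX^2=24$. Formula (8) becomes
$$\psi^{\mathrm{LCR}}(na,n)\sim\frac{(\lambda n)^4}{8}\,e^{24\lambda/v}\,e^{-\sqrt{8vn}},\qquad\psi^{\mathrm{ECOMOR}}(na,n)\sim\frac{(\lambda n)^3}{6}\,e^{9\lambda/v}\,e^{-\sqrt{3vn}} .$$
Four claims cause ruin under LCR, although only two are reinsured. A logarithmic principle identifies only the last factor in each formula. The factors $e^{24\lambda/v}$ and $e^{9\lambda/v}$ are the contribution of the small claims, which an approximation by big jumps alone would miss.

## References

[1] H. Albrecher, B. Chen, E. Vatamidou and B. Zwart. Finite-time ruin probabilities under large-claim reinsurance treaties for heavy-tailed claim sizes. arXiv:1905.05527, 2019.

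[2] A. D. Barbour, N. Ross and G. Zheng. Stein's method, smoothing and functional approximation. arXiv:2106.01564, 2021.

[3] C. Bayer and J. Teichmann. The proof of Tchakaloff's theorem. *Proc. Amer. Math. Soc.* 134, 2006.

[4] M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Sample path large deviations for Lévy processes and random walks with Weibull increments. *Ann. Appl. Probab.* 30, 2020.

[5] M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Queue length asymptotics for the multiple-server queue with heavy-tailed Weibull service times. *Queueing Syst.* 93, 2019.

[6] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[7] A. A. Borovkov and K. A. Borovkov. *Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions*. Cambridge University Press, 2008.

[8] M. D. Cattaneo, R. P. Masini and W. G. Underwood. Higher-order Yurinskii coupling. arXiv:2611.41795, 2026.

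[9] T.-H. H. Chan, E. Shi and D. Song. Private and continual release of statistics. *ACM Trans. Inf. Syst. Secur.* 14, 2011.

[10] D. Denisov, A. B. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* 36, 2008.

[11] C. Dombry, C. Tillier and O. Wintenberger. Hidden regular variation for point processes and the single/multiple large point heuristic. arXiv:2102.06620, 2021.

[12] C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum. Differential privacy under continual observation. *Proc. 42nd ACM STOC*, 2010.

[13] N. Gantert, J. Prochno and P. Tuchel. Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168, 2026.

[14] H. Hult, F. Lindskog, T. Mikosch and G. Samorodnitsky. Functional large deviations for multivariate regularly varying random walks. *Ann. Appl. Probab.* 15, 2005.

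[15] A. V. Nagaev. Integral limit theorems taking large deviations into account when Cramér's condition does not hold, I and II. *Theory Probab. Appl.* 14, 1969.

[16] C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations for Lévy processes and random walks with regularly varying increments. *Ann. Probab.* 47, 2019.

[17] K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 1999.

[18] Z. Su and C.-H. Rhee. Sample-path large deviations for Lévy processes and random walks with lognormal increments. arXiv:2410.20799, 2024.

[19] H. Wu and W. Xu. Uniform local asymptotics for Lévy processes with subexponential jumps. arXiv:2608.11637, 2026.
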